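\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\frm}{\mathfrak m}\newcommand{\frn}{\mathfrak n}
\newcommand{\frp}{\mathfrak p}\newcommand{\frs}{\mathfrak s}
\newcommand{\caI}{\mathcal I}\newcommand{\caO}{\mathcal O}
\newcommand{\caB}{\mathcal B}\newcommand{\caF}{\mathcal F}
\newcommand{\caU}{\mathcal U}\newcommand{\bbC}{\mathbb C}
\newcommand{\sM}{\mathsf M}\newcommand{\sL}{\mathsf L}\newcommand{\sB}{\mathsf B}
\newcommand{\one}{\mathbf 1}\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\gdim}{gdim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
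\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Resolutions by standard modules]{Which representations of $p$-adic $\GL_n$ are resolved by standard modules?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ladder representations, and more generally regular balanced ones, have resolutions by direct sums of standard modules. We give a necessary and sufficient condition for an arbitrary irreducible representation of $\GL_n(F)$ to have such a resolution. Up to homotopy there is only one candidate, built on the chains of Zelevinsky's order, and its homology is the image of the local cohomology of a flag variety along a Schubert variety. If the ends, or the beginnings, of the segments are distinct, the condition is equivalent to a character formula and to a count of elementary operations. For regular multisegments it is the balanced condition. We also classify the resolutions of Cousin type, and the representations of Arthur type that have a resolution.
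\end{abstract}
\maketitle

\section*{Introduction}
Let $F$ be a non-Archimedean local field and put $G_n=\GL(n,F)$. The class of an irreducible smooth complex representation $\pi$ of $G_n$ is an integral combination of classes of standard modules. We ask when this combination comes from an exact sequence
\[\cdots\to C_2\to C_1\to C_0\to\pi\to0\]
in which each $C_i$ is a finite direct sum of standard modules. We call this a \emph{standard resolution}. Summands whose cuspidal support is not that of $\pi$ split off, and we always discard them. No other condition is put on the terms, the degrees or the length.

Fix a cuspidal representation $\rho$ of $G_d$; one cuspidal line is enough (\S\ref{ssec:red}). A multisegment $\frn$, that is, a finite sum of integer segments $[a;b]$, defines a standard module $\caI(\frn)$ with Langlands quotient $L(\frn)$. We write $\frn\leq\frm$ if $\frn$ is obtained from $\frm$ by elementary operations. Let $\lambda(\frn)$ be the number of linked pairs of segments of $\frn$, counted with multiplicity. It is the codimension of the orbit $O_\frn$ of the Langlands parameter in Zelevinsky's space. Throughout, $\frm$ is fixed, and for $\frn\leq\frm$ we put
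\[c(\frn)=\lambda(\frm)-\lambda(\frn)=\dim O_\frn-\dim O_\frm.\]
A standard resolution of $L(\frm)$ is \emph{of Cousin type} if $C_i=\bigoplus_{\frn\leq\frm,\ c(\frn)=i}\caI(\frn)$ for all $i$. A multisegment is \emph{regular} if its beginnings are distinct and its ends are distinct. The following is known.

\begin{known}[Suzuki, Barbasch--Ciubotaru, Renard, Droschl]
If $\frm$ is a ladder, or more generally is regular and balanced in the sense of \cite{LM18}, then $L(\frm)$ has a standard resolution of Cousin type.
\end{known}

For ladders this comes from the BGG resolution through the Arakawa--Suzuki functor \cite{Suz98,BC15}. Renard \cite{Ren26} proves it directly, in the dual form, and sketches the balanced case, which is proved in \cite[\S6.1]{Dro26}. Renard asks which irreducible representations have such resolutions, and how the degrees are determined.

For $\frn\leq\frm$, the module $\caI(\frn)$ embeds in $\caI(\frm)$, uniquely up to a scalar (Lemma \ref{lem:hom}). We may therefore define a complex $C(\frm)$ by
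\[C_i(\frm)=\bigoplus_{\frm=\frn_0>\frn_1>\cdots>\frn_i}\caI(\frn_i),\qquad \partial=\sum_{j=1}^i(-1)^j\partial_j .\]
Here $\partial_j$ deletes $\frn_j$ from the chain. It is the identity for $j<i$, and the inclusion $\caI(\frn_i)\subset\caI(\frn_{i-1})$ for $j=i$.

Let $a_1\geq\cdots\geq a_t$ be the beginnings and $b_1\geq\cdots\geq b_t$ the ends of the segments of $\frm$, and let $W_a,W_b\subset S_t$ be the stabilizers of these two sequences. Put
\[S_t^0=\{u\in S_t: a_{u(i)}\leq b_i+1\text{ for all }i\},\qquad \frm_u=\sum_i[a_{u(i)};b_i]\quad(u\in S_t^0),\]
empty segments being omitted. Let $Y$ be the set of $y\in S_t^0$ that are longest in $W_ayW_b$, and let $w\in Y$ be the element with $\frm_w=\frm$. Let $\caB$ be the flag variety of $\GL_t(\bbC)$. We denote by $\sL^0_y$ the simple $\mathfrak{gl}_t$-module of highest weight $y^{-1}\cdot0$, and by $X_w\subset\caB$ the Schubert variety of codimension $l(w)$ attached to $\sL^0_w$.

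\begin{thmA}\label{A}
Let $\frm$ be any multisegment.
\begin{enumerate}
\item[(i)] Every standard resolution of $L(\frm)$ is homotopy equivalent to $C(\frm)$. After removal of a contractible summand, it is unique up to isomorphism, $C_0=\caI(\frm)$, and
\[C_i=\bigoplus_{\frn<\frm}\caI(\frn)\otimes\widetilde H_{i-2}\big(\,]\frn,\frm[\,,\bbC\big)\qquad(i\geq1),\]
where $]\frn,\frm[$ is the order complex of the open interval.
\item[(ii)] $L(\frm)$ has a standard resolution if and only if no $\sL^0_y$ with $y\in Y\smallsetminus\{w\}$ is a subquotient of the local cohomology $H^\bullet_{X_w}(\caB,\caO_\caB)$.
\end{enumerate}
\end{thmA}

The degrees are thus given by the homology of the intervals of the closure order. They need not be the codimensions (Example \ref{ex:deg}).

Let $\mu(\frn)$ be the M\"obius function of the interval $[\frn,\frm]$. Let $\eta(\frn,\frn')$ be the number of linked pairs of $\frn'$, counted with multiplicity, whose elementary operation produces $\frn$.

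\begin{thmA}\label{B}
Consider the following conditions.
\begin{enumerate}
\item[(a)] $L(\frm)$ has a standard resolution.
\item[(b)] $[L(\frm)]=\sum_{\frn\leq\frm}\mu(\frn)\,[\caI(\frn)]$.
\item[(c)] $c(\frn)\mu(\frn)+\sum_{\frn<\frn'\leq\frm}\eta(\frn,\frn')\,\mu(\frn')=0$ for every $\frn<\frm$.
\end{enumerate}
Condition (a) always implies (b) and (c). If the ends of $\frm$ are distinct, or if its beginnings are distinct, the three conditions are equivalent. If $\frm$ is regular, they hold if and only if $\frm$ is balanced, that is, if and only if $L(\frm)\times L(\frm)$ is irreducible.
\end{thmA}

Condition (c) involves only the multisegments. Outside the regular case, smoothness is no longer the answer: a resolution may exist although $X_w$ is singular along a cell indexed by $S_t^0$ (Example \ref{ex:run3}). Smoothness does govern the resolutions considered in \cite{Ren26}. Let $w_0$ be the longest element of $S_t$, and let $P_{x,y}$ denote the Kazhdan--Lusztig polynomials.

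\begin{thmA}\label{C}
For any $\frm$, the representation $L(\frm)$ has a standard resolution of Cousin type if and only if every $u\in S_t^0$ with $u\geq w$ belongs to $Y$ and satisfies $P_{w_0u,w_0w}=1$.
\end{thmA}

A \emph{Speh multisegment} of length $\ell$ and height $k$ is a sum $\sum_{i=0}^{k-1}[\alpha+i;\beta+i]$ with $\ell=\beta-\alpha+1$. Its centre is $(\alpha+\beta+k-1)/2$. On each cuspidal line, the multisegment of a representation of Arthur type is a sum of Speh multisegments with a common centre. Both beginnings and ends are then usually repeated.

\begin{thmA}\label{D}
Let $\frm=\frs_1+\cdots+\frs_r$, where the $\frs_i$ are Speh multisegments with a common centre, of lengths $\ell_i$ and heights $k_i$. Then $L(\frm)$ has a standard resolution if and only if
\[|\ell_i-\ell_j|\geq k_i+k_j-2\qquad\text{for all }i\neq j.\]
\end{thmA}

One point is left open. When both a beginning and an end are repeated, we have not proved that (b) or (c) implies (a) in general. In that range the necessary and sufficient condition is Theorem \ref{A}(ii).

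\subsection*{Resolutions by Verma modules}
Boe and Hunziker \cite{BH09} determined the simple modules of a regular block of category $\caO$ that have a BGG resolution. Dhillon \cite{Dhi19} explained this through the constructible $t$-structure, and showed that some simple $\mathfrak{sl}_4$-modules have no resolution by Verma modules at all. Mazorchuk and Mr\dj en \cite{MM20} constructed BGG complexes in singular blocks. They saw that the grading forces the M\"obius function to appear, and they gave an exactness criterion in terms of Kazhdan--Lusztig--Vogan polynomials. Their work is the closest to ours, and Proposition \ref{prop:parity} is a truncated variant of their criterion.

A general multisegment is singular on both sides. Its poset is a poset of double cosets, which need not be graded, and its resolution need not be linear, so these results do not apply to it. The Cousin complex is due to Kempf \cite{Kem78}, and Perlman \cite{Per24} uses it to compute local cohomology with Schubert support. For regular $\frm$, condition (c) is the criterion of Carrell and Peterson \cite{Car94}, whose differentiation argument we borrow.

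\subsection*{On the use of artificial intelligence}
The text and the proofs were produced by an AI assistant. No statement has been checked by computer.

\section{Notation and preliminaries}
\subsection{Conventions}
Let $\nu=|\det|$, and let $\Delta([a;b])$ be the irreducible quotient of $\nu^a\rho\times\cdots\times\nu^b\rho$. The segment $[a;a-1]$ is empty. The module $\caI(\frn)$ is the product of the $\Delta(D)$, $D\in\frn$, written with non-increasing ends. Two segments are linked if they can be written $[a;b]$, $[a';b']$ with $a<a'\leq b+1\leq b'$. The elementary operation replaces them by $[a;b']$ and $[a';b]$. For a non-empty segment $D$, let $r_\frn(D)$ be the number of segments of $\frn$ containing $D$. We use three facts from \cite{Zel80,Zel81}.
\begin{itemize}
\item[(Z1)] $L(\frp)$ is a subquotient of $\caI(\frn)$ if and only if $\frp\leq\frn$, and $L(\frn)$ occurs once.
\item[(Z2)] If $D$ and $D'$ are not linked, then $\Delta(D)\times\Delta(D')\simeq\Delta(D')\times\Delta(D)$.
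\item[(Z3)] $\frp\leq\frn$ if and only if $r_\frp\geq r_\frn$, with equality on segments of length one.
\end{itemize}

\begin{example}[The running example]\label{ex:run}
Take
\[\frm=[0;2]+[1;3]+[0;4]+[1;5]+[0;6]+[1;7].\]
We encode $\frn\leq\frm$ by the word of its beginnings, read by increasing end, so that $\frm=01\,01\,01$. An elementary operation exchanges a $0$ with a later $1$. The poset $\{\frn\leq\frm\}$ is the lattice of the $14$ Young diagrams contained in $(3,2,1)$. Here $S_6^0=S_6$ and $w=362514$.
\end{example}

\subsection{Two reductions}\label{ssec:red}
Twisting by $g\mapsto{}^tg^{-1}$ replaces $\rho$ by $\rho^\vee$ and $[a;b]$ by $[-b;-a]$, in both $\caI(\frn)$ and $L(\frn)$. It exchanges the roles of beginnings and ends. Followed by the contragredient, it fixes $L(\frn)$ and turns standard resolutions into coresolutions by costandard modules, which is the form used in \cite{Ren26}.

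Now let $\pi=\pi_1\times\pi'$, where $\pi_1$ is supported on one cuspidal line and $\pi'$ on other lines. Then $\pi$ has a standard resolution if and only if $\pi_1$ and $\pi'$ do. Indeed, on representations with these supports, parabolic induction is an equivalence of categories, and standard modules correspond to products $\caI_1\boxtimes\caI'$. The tensor product of two resolutions gives one implication.

For the other, choose a compact open subgroup $H$ with $\pi'^H\neq0$. Its Hecke algebra acts on the finitely many spaces $\caI'^H$ through a finite-dimensional quotient. This quotient contains an idempotent of rank one on $\pi'^H$. Applying it to a resolution of $\pi_1\boxtimes\pi'$ gives a standard resolution of $\pi_1$. The same argument applies to $\pi'$.

\subsection{Category $\caO$}
For $u\in S_t$, let $\sM_u$ be the Verma module of $\mathfrak{gl}_t$ with highest weight $(a_{u(1)},\ldots,a_{u(t)})-(t-1,\ldots,0)$, and let $\sL_u$ be its simple quotient. They depend only on $W_au$ and lie in one block $\caO_a$. In this subsection, $x$ and $y$ are longest in their $W_a$-cosets. The following facts are in \cite{Hum08}, \cite{Soe89}, \cite{Irv90} and \cite[Theorems 1.1.3 and 3.11.4]{BGS96}.
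\begin{itemize}
\item[(O1)] $\Hom(\sM_y,\sM_x)$ is spanned by an embedding if $x\leq y$, and is zero otherwise.
\item[(O2)] $\caO_a$ is the category of finite-dimensional modules over a non-negatively graded basic algebra, with primitive idempotents $e_y$ of degree $0$. Simple, Verma and dual Verma modules have graded lifts. If $\sM_x$ is generated in degree $0$, then
\[\gdim e_y\sM_x=v^{\,l(y)-l(x)}P_{x,y}(v^{-2}).\]
\item[(O3)] $\Ext^i(\sM_x,\sM_y^\vee)$ is $\bbC$ if $x=y$ and $i=0$, and is zero otherwise. The same holds for $\Ext^i(\sL_x,\sM_y^\vee)$, unless $x<y$.
\item[(O4)] $\Ext^i(\sL_x,\sM_y^\vee)=0$ unless $i\equiv l(y)-l(x)\pmod2$.
\end{itemize}
Let $\sM^0_u$ be the Verma module with quotient $\sL^0_u$. The translation functor $\mathcal T$ from the principal block to $\caO_a$ is exact and sends $\sM^0_u$ to $\sM_u$. It sends $\sL^0_u$ to $\sL_u$ if $u$ is longest in $W_au$, and to $0$ otherwise \cite[Chapter 7]{Hum08}.

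\subsection{The Arakawa--Suzuki functor}
\begin{prop}[Arakawa--Suzuki, Suzuki]\label{prop:AS}
There is an exact linear functor $\caF$ from $\caO_a$ to representations of finite length with the following properties. If $u\notin S_t^0$, then $\caF(\sM_u)=0$. If $u\in S^0_t$, then $\caF(\sM_u)\simeq\caI(\frm_u)$. If moreover $u$ is longest in $W_au$, then $\caF(\sL_u)$ is $L(\frm_u)$ for $u\in Y$, and is $0$ otherwise.
\end{prop}

For graded Hecke algebras this is \cite{AS98} and \cite[Theorems 3.2.1--3.2.2]{Suz98}; see also \cite[Theorem 4.2.3]{BC15}. One passes to $G_n$ by \cite{Lus89} and \cite{BK93}, as in \cite[\S10]{LM18} and \cite[\S5.1]{Ren26}. We put $\Phi=\caF\circ\mathcal T$, and $\caI(\frm_u)=0$ for $u\notin S_t^0$. Then $\Phi(\sM_u^0)\simeq\caI(\frm_u)$, while $\Phi(\sL^0_u)$ is $L(\frm_u)$ for $u\in Y$ and is zero otherwise.

\section{Multisegments and Bruhat order}
\begin{lemma}\label{lem:bruhat}
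\begin{enumerate}
\item[(i)] The map $y\mapsto\frm_y$ is injective on $Y$. Every $\frn\leq\frm$ is $\frm_y$ for some $y=y(\frn)\in Y$.
\item[(ii)] For $u\in S_t$ and $y\in Y$, we have $[\caI(\frm_u):L(\frm_y)]=P_{u,y}(1)$. Hence $u\leq y$ if and only if $u\in S_t^0$ and $\frm_y\leq\frm_u$.
\item[(iii)] For $y\in Y$, the transpositions $\tau$ with $y<y\tau\in S_t^0$ correspond to the linked pairs of $\frm_y$, and $\frm_{y\tau}$ is the result of the elementary operation.
\item[(iv)] $l(y(\frn))-l(w)=c(\frn)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If empty segments are kept, elementary operations preserve the multisets of beginnings and of ends. The omitted empty segments of $\frm_u$ can be recovered from its missing beginnings. So $\frm_u$ determines the double coset $W_auW_b$.

(ii) Apply $\Phi$ to $[\sM^0_u:\sL^0_y]=P_{u,y}(1)$, and use (i) and (Z1).

(iii) Let $i<j$. Since $y$ is longest in its double coset, $y(i)<y(j)$ holds if and only if $b_i>b_j$ and $a_{y(i)}>a_{y(j)}$. In that case $y\cdot(i,j)\in S_t^0$ if and only if $a_{y(i)}\leq b_j+1$, which means that the two segments are linked.

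(iv) By the proof of (iii), the non-inversions of $y$ are the linked pairs and the pairs with $a_{y(i)}>b_j+1$. Conversely, this inequality forces $b_i>b_j$ and $a_{y(i)}>a_{y(j)}$. The number of pairs of the second kind is therefore $\#\{(k,j):a_k>b_j+1\}$, which does not depend on $y$.
\end{proof}

\begin{lemma}\label{lem:hom}
For multisegments $\frn',\frn$, the space $\Hom(\caI(\frn'),\caI(\frn))$ is spanned by an embedding if $\frn'\leq\frn$, and is zero otherwise.
\end{lemma}
\begin{proof}
By \cite{JS83}, a standard module embeds in its Whittaker model, so all its non-zero submodules are generic. Its space of Whittaker functionals is a line, and the Whittaker functor is exact. A non-zero morphism has generic image, so it induces a non-zero map between these lines. Hence the $\Hom$ space has dimension at most one. The kernel of a non-zero morphism is not generic, so it is zero, and then $\frn'\leq\frn$ by (Z1).

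Conversely, let $\frn'\leq\frn$. Taking $\frm=\frn$, Lemma \ref{lem:bruhat}(ii) and (O1) give an embedding of Verma modules, to which we apply $\caF$.
\end{proof}

From now on the $\caI(\frn)$, $\frn\leq\frm$, are viewed as submodules of $\caI(\frm)$. The morphisms between them are the multiples of the inclusions.

\section{Uniqueness of the resolution}
\subsection{Lifting to graded modules}
Grade $\sM_w$ with its generator in degree $0$. For $\frn\leq\frm$, let $\sM(\frn)\subset\sM_w$ be the submodule isomorphic to $\sM_{y(\frn)}$. It is a graded submodule, because the space $\Hom(\sM_{y(\frn)},\sM_w)$ is graded and of dimension one. By (O2), the line $e_{w_0}\sM_x$ lies $l(w_0)-l(x)$ degrees above the generator of $\sM_x$. It follows that $\sM(\frn)$ is generated in degree $l(y(\frn))-l(w)=c(\frn)$.

By (O1) and Lemmas \ref{lem:bruhat} and \ref{lem:hom}, the functor $\caF$ is bijective on morphisms between the $\sM(\frn)$. Hence every complex $C$ of finite sums of modules $\caI(\frn)$, $\frn\leq\frm$, lifts to a complex $\widetilde C$ of sums of modules $\sM(\frn)$. The components of its differential are multiples of inclusions, so they have degree $0$.

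\begin{lemma}\label{lem:top}
Let $\frp\leq\frm$ and $y=y(\frp)$. Then $\dim e_yH_i(\widetilde C)=[H_i(C):L(\frp)]$. The part of degree $c(\frp)$ of the complex $e_y\widetilde C$ is isomorphic to $\Hom(\caI(\frp),C)$.
\end{lemma}
\begin{proof}
The first assertion follows from Proposition \ref{prop:AS}. By (O2), the part of degree $c(\frp)$ of $e_y\sM(\frn)$ has dimension $P_{y(\frn),y}(0)$. This is $1$ if $\frp\leq\frn$, and $0$ otherwise. In the first case it is spanned by the generator of $\sM(\frp)$. This part of $e_y\widetilde C$ is therefore $\Hom(\sM(\frp),\widetilde C)=\Hom(\caI(\frp),C)$.
\end{proof}

Standard modules are not projective. The lemma shows that $\Hom(\caI(\frp),C)$ is nevertheless acyclic whenever $L(\frp)$ does not occur in the homology of $C$.

\subsection{Models}
\begin{defi}
A \emph{model} for $\frm$ is a complex $C$, in degrees $\geq0$, of finite sums of modules $\caI(\frn)$, $\frn\leq\frm$, with the following two properties. The homology of $\Hom(\caI(\frm),C)$ is $\bbC$, in degree $0$. For every $\frp<\frm$, the complex $\Hom(\caI(\frp),C)$ is acyclic.
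\end{defi}

Let $C$ be a complex of sums of standard modules. We denote by $\gr_\frn C$ the complex of vector spaces obtained by keeping only the copies of $\caI(\frn)$ and the scalars between them. By Lemma \ref{lem:hom}, $\gr_\frn$ is an additive functor, so it preserves homotopy equivalences. We call $C$ \emph{minimal} if every $\gr_\frn C$ has zero differential. By cancelling invertible components, degree after degree, one writes any $C$ as the sum of a minimal complex and a contractible one.

\begin{prop}\label{prop:model}
The complex $C(\frm)$ is a model. Any two models are homotopy equivalent. A minimal model is unique up to isomorphism, and has the terms given in Theorem \ref{A}(i). For every bounded model, $\gr_\frn C$ has Euler characteristic $\mu(\frn)$.
\end{prop}
\begin{proof}
The complex $\Hom(\caI(\frp),C(\frm))$ is, up to a shift, the augmented chain complex of the poset $[\frp,\frm[$. This poset is empty if $\frp=\frm$, and has a least element otherwise. So $C(\frm)$ is a model.

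Let $\caI=\bigoplus_{\frp\leq\frm}\caI(\frp)$ and $\Lambda=\operatorname{End}(\caI)$. The functor $\Hom(\caI,-)$ identifies sums of the $\caI(\frn)$ with finitely generated projective $\Lambda$-modules. Models become projective resolutions of the one-dimensional module attached to $\frm$. Minimal models become minimal projective resolutions. This gives both uniqueness statements.

For $\frn<\frm$, the complex $\gr_\frn C(\frm)$ is the augmented chain complex of $]\frn,\frm[$, shifted by $2$. Its homology gives the multiplicities in the minimal model. Its Euler characteristic is $\mu(\frn)$ by Hall's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Let $C$ be a standard resolution of $L(\frm)$, which we may assume minimal. There are finitely many multisegments with a given support. Let $\frn$ be maximal among those occurring in some $C_i$. By (Z1), $L(\frn)$ occurs once in each copy of $\caI(\frn)$, and in no other summand. By minimality, the differential maps the copies of $\caI(\frn)$ into the other summands. Hence its image has no subquotient $L(\frn)$, and $[H_i(C):L(\frn)]$ is the number of copies of $\caI(\frn)$ in $C_i$.

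It follows that $\frn=\frm$, that $\caI(\frm)$ occurs exactly once, in degree $0$, and that all the multisegments occurring in $C$ are $\leq\frm$. By Lemma \ref{lem:top}, $C$ is a model. Proposition \ref{prop:model} concludes the proof.
\end{proof}

In particular, $L(\frm)$ has a standard resolution if and only if one model, and then every model, is a resolution. Since $L(\frm)$ occurs once in $C(\frm)$, as a quotient of $H_0$, this means that no $L(\frp)$ with $\frp<\frm$ occurs in the homology.

\begin{example}\label{ex:run2}
In the running example the poset is a distributive lattice. Suppose that $\frn$ is obtained by reversing $k\geq1$ of the three blocks of $01\,01\,01$. Then $[\frn,\frm]$ is Boolean and $]\frn,\frm[$ is a sphere of dimension $k-2$. For all other $\frn<\frm$ the open interval is contractible. The terms of the minimal model therefore have $1,3,3,1$ summands.
\end{example}

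\section{Cousin complexes and local cohomology}
We recall Kempf's construction \cite{Kem78,Bry81}. Index the Schubert cells $X_u^\circ\subset\caB$ so that $X_u^\circ$ has codimension $l(u)$ and closure $X_u=\bigcup_{u'\geq u}X^\circ_{u'}$. The local cohomology of $\caO_\caB$ along $X_u^\circ$ is $(\sM^0_u)^\vee$ in degree $l(u)$, and vanishes in the other degrees. These modules form the Cousin complex, which is dual to a BGG resolution of the trivial module.

Filtering $X_w$ by codimension shows that the subcomplex indexed by $u\geq w$ computes $H^\bullet_{X_w}(\caB,\caO_\caB)$. Let $\sB$ be the dual of this subcomplex, shifted so that
\[\sB_i=\bigoplus_{u\geq w,\ l(u)=l(w)+i}\sM^0_u,\qquad H_i(\sB)=H^{l(w)+i}_{X_w}(\caB,\caO_\caB)^\vee.\]
View all the $\sM^0_u$ as submodules of $\sM^0_w$. For each covering $u\lessdot u'$, the component $\sM^0_{u'}\to\sM^0_u$ of the differential is $\varepsilon(u,u')$ times the inclusion, with $\varepsilon(u,u')\neq0$ \cite[\S6.8]{Hum08}.

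\begin{prop}\label{prop:cousin}
The complex $\Phi(\sB)$ is a model. Consequently, for every $\frm$,
\[H_i(C(\frm))\simeq\Phi\big(H^{l(w)+i}_{X_w}(\caB,\caO_\caB)^\vee\big).\]
\end{prop}
\begin{proof}
The terms of $\Phi(\sB)$ are sums of modules $\caI(\frm_u)\subset\caI(\frm)$. Let $\frp\leq\frm$ and $y=y(\frp)$. By Lemmas \ref{lem:bruhat}(ii) and \ref{lem:hom}, the complex $\Hom(\caI(\frp),\Phi(\sB))$ has a basis indexed by the Bruhat interval $[w,y]$, and its matrix entries are the $\varepsilon(u,u')$. For $y=w$ it is $\bbC$ in degree $0$.

For $y>w$, the poset $]w,y]$ is the face poset of a regular cell decomposition of a ball \cite[Theorem 2.7.12]{BB05}. We rescale the basis by induction on the length. The differential of a basis element $u$ is a non-zero cycle of top degree in the sphere $]w,u[$, hence a non-zero multiple of the cellular boundary of $u$. After rescaling we obtain the augmented cellular complex of the ball, which is acyclic.
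\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
By Proposition \ref{prop:cousin}, the multiplicity of $L(\frm_y)$ in the homology of $C(\frm)$ is that of $\sL^0_y$ in $H^\bullet_{X_w}(\caB,\caO_\caB)$, for every $y\in Y$. The result follows from the remark after the proof of Theorem \ref{A}(i).
\end{proof}

\section{Kazhdan--Lusztig polynomials and proof of Theorems \ref{B} and \ref{C}}
\subsection{Graded Euler characteristics}
Let $C=C(\frm)$. For $\frp\leq\frm$, put
\[\chi_\frp(v)=\sum_i(-1)^i\gdim e_{y(\frp)}H_i(\widetilde C).\]

\begin{lemma}\label{lem:chi}
Condition (b) holds if and only if $\chi_\frp(1)=0$ for all $\frp<\frm$. Condition (c) holds if and only if $\chi'_\frp(1)=0$ for all $\frp<\frm$.
\end{lemma}
\begin{proof}
For $x=y(\frn)$ and $y=y(\frp)$, put $m_{\frn,\frp}(v)=v^{l(y)-l(x)}P_{x,y}(v^{-2})$. Then $m_{\frn,\frp}(1)=[\caI(\frn):L(\frp)]$. By (O2) and Proposition \ref{prop:model},
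\[\chi_\frp(v)=\sum_{\frn\leq\frm}\mu(\frn)\,v^{c(\frn)}\,m_{\frn,\frp}(v).\]
Setting $v=1$ gives the first assertion.

For the second, differentiate at $q=1$ the identity
\[q^{l(y)-l(x)}P_{x,y}(q^{-1})=\sum_zR_{x,z}(q)P_{z,y}(q).\]
We have $R_{x,z}(1)=\delta_{x,z}$. The derivative $R'_{x,z}(1)$ is $1$ if $z=x\tau>x$ for a transposition $\tau$, and is $0$ otherwise \cite[Theorems 5.1.4 and 5.3.4]{BB05}. Hence
\[m'_{\frn,\frp}(1)=(l(y)-l(x))P_{x,y}(1)-2P'_{x,y}(1)=\sum_{x\tau>x}P_{x\tau,y}(1).\]
By Lemma \ref{lem:bruhat}(ii) and (iii), the last sum is $\sum_{\frn''}\eta(\frn'',\frn)[\caI(\frn''):L(\frp)]$. Let $\epsilon(\frn)$ be the left-hand side of the identity in (c), so that $\epsilon(\frm)=0$. We obtain
\[\chi'_\frp(1)=\sum_{\frn<\frm}\epsilon(\frn)\,[\caI(\frn):L(\frp)].\]
The matrix of multiplicities is unitriangular, and the assertion follows.
\end{proof}

\begin{prop}\label{prop:parity}
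Assume that the ends of $\frm$ are distinct and that $C$ is not a resolution. Then there is $\frp<\frm$ such that $\chi_\frp$ is non-zero, has no constant term, and has all its coefficients of the same sign.
\end{prop}
\begin{proof}
Let $K$ be the augmented complex $\widetilde C\to\sL_w$, with $\sL_w$ in homological degree $-1$. Choose $y\in Y$ minimal with $e_yH_\bullet(K)\neq0$. Then $y=y(\frp)$ with $\frp<\frm$, and $e_yK=e_y\widetilde C$.

Since $W_b$ is trivial, Lemma \ref{lem:bruhat}(ii) shows that every $x<y$ that is longest in $W_ax$ belongs to $Y$. So no such $\sL_x$ occurs in $H_\bullet(K)$. This is the only place where the hypothesis is used.

Let $\mathsf N_j$ be the graded lift of $\sM_y^\vee$ with socle in degree $j$. We work in the derived category of graded modules. By (O3) and the choice of $y$, the hypercohomology spectral sequence gives
\[\Hom(K,\mathsf N_j[i])\simeq\big((e_yH_i(K))_j\big)^*.\]
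For $j=c(\frp)$ this is zero, by Lemma \ref{lem:top} and because $C$ is a model.

Let $j\neq c(\frp)$. The copies of $\sM_y$ in $\widetilde C$ are generated in degree $c(\frp)$. By (O3), $\Hom(\widetilde C,\mathsf N_j[i])=0$ for all $i$. The triangle $K\to\widetilde C\to\sL_w\to K[1]$ then gives
\[\big((e_yH_i(K))_j\big)^*\simeq\Ext^{i+1}(\sL_w,\mathsf N_j).\]
By (O4), this vanishes unless $i+1\equiv c(\frp)\pmod 2$.

Thus all the non-zero spaces $e_yH_i(K)$ contribute to $\chi_\frp$ with the same sign. There is no constant term, because each $e_y\sM(\frn)$ is contained in $e_y\sM_w$, which lives in positive degrees by (O2).
\end{proof}

\subsection{End of the proofs}
Applying $\Phi$ to the inversion formula of \cite[(3.1)]{KL79} gives, for every $\frm$,
\begin{equation}\label{eq:inv}
[L(\frm)]=\sum_{u\in S_t^0,\ u\geq w}(-1)^{l(u)-l(w)}P_{w_0u,w_0w}(1)\,[\caI(\frm_u)].
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
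If (a) holds, then $C$ is a resolution and $\chi_\frp=0$ for $\frp<\frm$. By Lemma \ref{lem:chi}, (b) and (c) hold.

If the ends are distinct and (a) fails, Proposition \ref{prop:parity} gives $\frp<\frm$ with $\chi_\frp(1)\neq0$ and $\chi'_\frp(1)\neq0$. So (b) and (c) both fail. The case of distinct beginnings follows by \S\ref{ssec:red}.

If $\frm$ is regular, then $Y=S_t^0$, and the model $\Phi(\sB)$ shows that $\mu(\frm_u)=(-1)^{l(u)-l(w)}$. By \eqref{eq:inv}, condition (b) then means that $P_{w_0u,w_0w}=1$ for all $u\in S_t^0$ with $u\geq w$. By \cite[Theorems 1.2 and 7.1]{LM18}, this is equivalent to $\frm$ being balanced, and to the irreducibility of $L(\frm)\times L(\frm)$.
\end{proof}

\begin{cor}\label{cor:smooth}
Let $\frm$ be any multisegment. If $P_{w_0u,w_0w}=1$ for all $u\in S_t^0$ with $u\geq w$, then $\Phi(\sB)$ is a standard resolution of $L(\frm)$.
\end{cor}
\begin{proof}
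Take $N>2t$, and put $a'_j=Na_j-j$ and $b'_i=N(b_i+1)+t-i$. These sequences are strictly decreasing and define the same set $S_t^0$. The multisegment $\frm'=\sum_i[a'_{w(i)};b'_i]$ is regular and has $t$ non-empty segments. By the proof of Theorem \ref{B}, $L(\frm')$ has a standard resolution. By Theorem \ref{A}(ii), no $\sL^0_y$ with $y\in S_t^0\smallsetminus\{w\}$ occurs in $H^\bullet_{X_w}(\caB,\caO_\caB)$. Since $Y\subset S_t^0$, Theorem \ref{A}(ii) applies to $\frm$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If the conditions hold, $\Phi(\sB)$ is a resolution by Corollary \ref{cor:smooth}. It is of Cousin type by Lemma \ref{lem:bruhat}.

Conversely, assume that there is a resolution of Cousin type. It is homotopy equivalent to $\Phi(\sB)$. So for every $\frn\leq\frm$, the complex $\gr_\frn\Phi(\sB)$ has non-zero homology in degree $c(\frn)$. Put $y=y(\frn)$. This complex has a basis indexed by $E=\{u\in W_ayW_b:u\geq w\}$, and $y$ is its only basis element of degree $c(\frn)$. Hence $y$ is a cycle.

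Suppose that $E$ contains some $u\neq y$. Multiplying by simple reflections of $W_a$ and $W_b$, we go up from $u$ to $y$ inside $E$. Thus $y$ covers an element of $E$, and since the $\varepsilon$'s are non-zero, $y$ is not a cycle. Therefore $E=\{y\}$, and every $u\in S_t^0$ with $u\geq w$ lies in $Y$. Comparing the Euler characteristic of the resolution with \eqref{eq:inv} gives $P_{w_0u,w_0w}(1)=1$, so that $P_{w_0u,w_0w}=1$.
\end{proof}

\begin{example}\label{ex:run3}
We check (c) in the running example. By Example \ref{ex:run2}, $\mu$ is supported on the words with $k$ reversed blocks, where $\mu=(-1)^k$ and $c=k$. At such a word, (c) reads $k(-1)^k+k(-1)^{k-1}=0$. Any other word reached from the support of $\mu$ has a block $11$ followed later by a block $00$. It is reached from four words of the support, two of each sign. So (c) holds and $L(\frm)$ has a standard resolution. Yet $w_0w=415263$ contains the pattern $3412$, so $X_w$ is singular.

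The multisegment with the same ends and the word $001011$ has no standard resolution. For it, $\mu$ is supported on $001011$, $010011$, $001101$ and $010101$. The word $101010$ is reached from the first of these only, so (c) fails.
\end{example}

\begin{example}\label{ex:deg}
Let $\frm=[0;0]+[0;0]+[1;1]$. The only $\frn<\frm$ is $[0;0]+[0;1]$, and $c(\frn)=2$. Since $t=3$, Corollary \ref{cor:smooth} applies. The minimal resolution is $0\to\caI(\frn)\to\caI(\frm)\to L(\frm)\to0$, with $\caI(\frn)$ in degree $1$.

For $\frm=[0;0]+[0;0]+[1;1]+[1;1]$ and $\frn=[0;0]+[0;1]+[1;1]$, the left-hand side of (c) is $-3+4\neq0$. So there is no resolution. However, $L(\frm)$ is a twist of a unitary representation, so $L(\frm)\times L(\frm)$ is irreducible \cite{Ber84}. The last equivalence of Theorem \ref{B} thus fails without regularity.
\end{example}

\section{Representations of Arthur type}
Let $\frm=\frs_1+\cdots+\frs_r$ be as in Theorem \ref{D}. By \cite{Ber84,Tad86}, $L(\frm)=L(\frs_1)\times\cdots\times L(\frs_r)$. Since the centres agree, all the $\ell_i+k_i$ have the same parity.

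\subsection{The condition is sufficient}
The inequality $\ell_i-\ell_j\geq k_i+k_j-2$ says that every segment of $\frs_i$ contains every segment of $\frs_j$. The same then holds for all $\frn_i\leq\frs_i$ and $\frn_j\leq\frs_j$. If the condition of Theorem \ref{D} is satisfied, (Z2) gives
\[\caI(\frn_1)\times\cdots\times\caI(\frn_r)\simeq\caI(\frn_1+\cdots+\frn_r).\]
Inducing the tensor product of the resolutions of the ladders $L(\frs_i)$ yields a standard resolution of $L(\frm)$.

\subsection{Rank functions}
For $\frn\leq\frm$, put $f_\frn=r_\frn-r_\frm\geq0$. By (Z3), $\frn\mapsto f_\frn$ is an order-reversing embedding. We write $\mu(f_\frn)=\mu(\frn)$, and we let $\kappa(f_\frn)$ be the coefficient of $[\caI(\frn)]$ in $[L(\frm)]$.

Let ${}^+D$ and $D^+$ denote the segment $D$ extended by one on the left and on the right. Let ${}^-D$ and $D^-$ denote $D$ shortened in the same way. The multiplicity of $D$ in $\frn$ is
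\[\frn(D)=r_\frn(D)-r_\frn({}^+D)-r_\frn(D^+)+r_\frn({}^+D^+).\]
Since it is non-negative, every $f=f_\frn$ satisfies
\begin{equation}\label{eq:force}
f({}^+D)+f(D^+)\leq\frm(D)+f(D)+f({}^+D^+).
\end{equation}

A \emph{term} of a Speh multisegment $\frs$ is a function $r_\frn-r_\frs$ with $\frn\leq\frs$. Such an $\frn$ is obtained by permuting the beginnings of $\frs$, and the sign of the term is that of the permutation. By Tadi\'c's formula \cite{Tad95,LM14}, $\kappa(f)$ is the signed number of decompositions $f=g_1+\cdots+g_r$ in which $g_i$ is a term of $\frs_i$.

Write $\frs=D_0+\cdots+D_{k-1}$ with $D_i=[\alpha+i;\beta+i]$, and put $U_{ij}=[\alpha+i-1;\beta+j]$. The \emph{steps} of $\frs$ are the segments $U_{ii}=D_{i-1}\cup D_i$, $1\leq i<k$. A \emph{run} is a set of consecutive steps $U_{pp},\ldots,U_{qq}$. Its \emph{box} is the set of the $U_{ij}$ with $p\leq i,j\leq q$. Its \emph{upper triangle} is the part $i\leq j$ of the box, with \emph{apex} $U_{pq}$. Its \emph{lower triangle} is the part $i\geq j$, with apex $U_{qp}$.

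\begin{lemma}\label{lem:terms}
\begin{enumerate}
\item[(i)] A non-zero term is non-zero on some step. A term that vanishes on the steps outside a run is supported in the box of the run, and is at most $1$ at both apexes.
\item[(ii)] The indicator function of the upper triangle of a run is a term. It replaces $D_{p-1},\ldots,D_q$ by the apex and the intersections $D_{i-1}\cap D_i$.
\item[(iii)] The indicator function of the lower triangle is a term if its apex $Q$ has length at least $2$. It replaces $D_{p-1},\ldots,D_q$ by the steps of the run and ${}^-Q^-$.
\item[(iv)] A sum of such functions, over runs separated by missing steps, is a term.
\end{enumerate}
\end{lemma}
\begin{proof}
A term vanishes at $U_{ii}$ if and only if its permutation preserves $\{0,\ldots,i-1\}$. So in (i) only $D_{p-1},\ldots,D_q$ are modified. For $D$ outside the box, the number of these segments containing $D$ depends only on their beginnings or only on their ends, and does not change. At $U_{pq}$ this number goes from $0$ to at most $1$. At $U_{qp}$ it goes from $q-p$ to at most $q-p+1$.

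The replacements in (ii) and (iii) are the two cyclic shifts of the beginnings of $D_{p-1},\ldots,D_q$. Counting the segments that contain $U_{ij}$ gives the stated functions. In (iv), the cycles have disjoint supports.
\end{proof}

The next lemma is a form of Rota's crosscut theorem.

\begin{lemma}\label{lem:cross}
Let $f_0=f_\frn$, and let $I$ be the set of the $f_{\frn'}$ that are $\leq f_0$. Let $\caU$ be a finite set of segments. Assume that every non-zero $f\in I$ is positive somewhere on $\caU$. Assume also that for every $X\subset\caU$ there is a least element $j_X$ of $I$ that is positive on $X$. Then $\mu(f_0)=\sum_{X:\ j_X=f_0}(-1)^{|X|}$.
\end{lemma}
\begin{proof}
For $f\in I$, the sets $X$ with $j_X\leq f$ are the subsets of $\{U\in\caU:f(U)>0\}$. So $\sum_{j_X\leq f}(-1)^{|X|}$ is $1$ for $f=0$, and is $0$ otherwise. This is the recursion defining $\mu$.
\end{proof}

\subsection{The condition is necessary}
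Assume that the inequality of Theorem \ref{D} fails for some pair. By Theorem \ref{B}, it suffices to find $f_0$ with $\kappa(f_0)\neq\mu(f_0)$.

\medskip\noindent\emph{Step 1: a shared step.}
If $U$ is a step of at least two of the $\frs_i$, then $\mu(\one_U)=-1$, whereas $\kappa(\one_U)\leq-2$. We may therefore assume that no step is shared. As the centres agree, for each length there is then at most one $\frs_i$ of height $\geq2$.

\medskip\noindent\emph{Step 2: a minimal pair.}
Choose a failing pair $\frs,\frs'$, of lengths $\ell\geq\ell'$ and heights $k,k'$, with $\delta=\ell-\ell'$ minimal. By parity, $k+k'\geq\delta+4$.

No $\frs_i$ has its length strictly between $\ell'$ and $\ell$. Otherwise, adding its inequalities with $\frs$ and with $\frs'$ would give $\delta\geq k+k'+2k_i-4\geq k+k'-2$. If $\delta>0$, two of the $\frs_i$ that have the same length both have height $1$, by minimality of $\delta$.

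Call \emph{band} the set of segments of length between $\ell'+1$ and $\ell+1$. By Lemma \ref{lem:terms}(i), if $f$ is supported in the band, only $\frs$ and $\frs'$ can contribute non-zero terms to a decomposition of $f$.

\medskip\noindent\emph{Step 3: the function $f_0$.}
There are two cases.

\emph{Case 1: $k,k'\geq2$.} Then $\delta>0$ by Step 1. Choose $2\leq h\leq k$ and $2\leq h'\leq k'$, with the parities of $k$ and $k'$, such that $h+h'=\delta+4$. This is possible: the smallest choices have sum $4$, $5$ or $6$, and the sum $6$ occurs only when $\delta$ is even, hence $\geq2$.

Let $T$ be the lower triangle of the central run of $h-1$ steps of $\frs$. Let $T'$ be the upper triangle of the central run of $h'-1$ steps of $\frs'$. Let $\caU$ be the union of the two runs. The two apexes are centred and have the same length $\ell+3-h=\ell'+h'-1$, so they are one segment $Q$. Every segment of the first box contains $Q$, and every segment of the second is contained in $Q$. So the boxes meet only in $Q$.

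Put $f_0=\one_T+\one_{T'}$. It is supported in the band, and the segments of its support of length $\ell+1$ or $\ell'+1$ are the elements of $\caU$. By Lemma \ref{lem:terms}(i), its only decomposition into terms is the given one. Hence $\kappa(f_0)=\pm1$.

\emph{Case 2: one of $\frs,\frs'$ is a single segment $Z$.} The other one, which we call $\mathfrak r$, has height $\geq\delta+3$. If $\delta=0$, we choose the notation so that $\mathfrak r=\frs'$. Let $\caU$ be the central run of $\delta+2$ steps of $\mathfrak r$. Let $T$ be its lower triangle if $\mathfrak r=\frs$, and its upper triangle if $\mathfrak r=\frs'$. The apex $Q$ of $T$ is $Z$ in the first case and ${}^+Z^+$ in the second. It is the only element of $T$ outside the band.

Put $f_0=\one_{T\smallsetminus\{Q\}}$. Counting as in Lemma \ref{lem:terms} shows that $f_0=f_\frn$, where $\frn$ is obtained as follows. Remove $Z$ and the $\delta+3$ central segments of $\mathfrak r$. In the first case, add the steps in $\caU$, together with ${}^-Z$ and $Z^-$. In the second case, add the intersections of consecutive removed segments of $\mathfrak r$, together with ${}^+Z$ and $Z^+$.

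The multisegment $\frn$ has lost a copy of $Z$ that does not belong to $\mathfrak r$. Only $\mathfrak r$ can contribute a non-zero term, so $f_0$ has no decomposition. Hence $\kappa(f_0)=0$.

\medskip\noindent\emph{Step 4: the M\"obius function.}
We check the hypotheses of Lemma \ref{lem:cross}.

A non-zero $f\in I$ dominates the function of an elementary operation on two linked segments $D,D'$ of $\frm$, where $D$ begins first. That function equals $1$ at $D^+$ and at ${}^+D'$. So these two segments lie in the support of $f_0$, and $D,D'$ have length $\ell$ or $\ell'$. In Case 1 it follows that $D^+\in\caU$. In Case 2, one of $D,D'$ differs from $Z$ and therefore belongs to $\mathfrak r$, so $D^+$ or ${}^+D'$ lies in $\caU$.

For $X\subset\caU$, take the lower triangles of the maximal runs of $X$ in $\frs$, and the upper triangles of its maximal runs in $\frs'$. Let $J(X)$ be the part of their union that lies in the band. We claim that $j_X=\one_{J(X)}$.

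First, $\one_{J(X)}\in I$. For $X\neq\caU$ it is a sum of terms, by Lemma \ref{lem:terms}. For $X=\caU$ it is $f_0$ in Case 2, and $f_0-\one_Q$ in Case 1. In Case 1, the multisegment of $f_0$ contains $Q$ and ${}^-Q^-$, the latter possibly empty. Replacing them by ${}^-Q$ and $Q^-$ gives a multisegment with function $f_0-\one_Q$.

Next, let $f\in I$ be positive on $X$. We show that $f$ is positive at each $U_{ij}\in J(X)$, by induction on $|i-j|$. There is nothing to prove if $i=j$. If $\delta=0$ then $J(X)=X$, so we may assume $\delta>0$.
\begin{itemize}
\item Let $D=U_{ij}$ lie in a lower triangle, with $i>j$. By induction, the left-hand side of \eqref{eq:force} is at least $2$. If $i=j+1$, then $D$ is a segment of $\frs$, so $\frm(D)=1$, and $f({}^+D^+)=0$ because ${}^+D^+$ is outside the band. If $i>j+1$, the length of $D$ is strictly between $\ell'$ and $\ell$, so $\frm(D)=0$, and $f({}^+D^+)\leq1$ because ${}^+D^+\neq Q$. In both cases $f(D)\geq1$.
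\item Let $U_{ij}={}^+D^+$ lie in an upper triangle, with $i<j$. Again the left-hand side of \eqref{eq:force} is at least $2$. If $j=i+1$, then $D$ is a segment of $\frs'$, so $\frm(D)=1$, and $f(D)=0$. If $j>i+1$, then $\frm(D)=0$, and $f(D)\leq1$ because $D\neq Q$. In both cases $f(U_{ij})\geq1$.
\end{itemize}
This proves the claim.

In Case 1, no $j_X$ equals $f_0$, since $f_0(Q)=2$. So $\mu(f_0)=0\neq\kappa(f_0)$. In Case 2, $j_X=f_0$ only for $X=\caU$. So $\mu(f_0)=(-1)^\delta\neq\kappa(f_0)$. This completes the proof of Theorem \ref{D}.\qed

\begin{thebibliography}{BGS96}
\bibitem[AS98]{AS98} T. Arakawa, T. Suzuki, \emph{Duality between $\mathfrak{sl}_n(\bbC)$ and the degenerate affine Hecke algebra}, J. Algebra 209 (1998).
\bibitem[BC15]{BC15} D. Barbasch, D. Ciubotaru, \emph{Ladder representations of $GL(n,\mathbb Q_p)$}, Progr. Math. 312 (2015).
\bibitem[BGS96]{BGS96} A. Beilinson, V. Ginzburg, W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).
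\bibitem[Ber84]{Ber84} J. Bernstein, \emph{$P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$}, Lecture Notes in Math. 1041 (1984).
\bibitem[BB05]{BB05} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem[BH09]{BH09} B. Boe, M. Hunziker, \emph{Kostant modules in blocks of category $\caO_S$}, Comm. Algebra 37 (2009).
\bibitem[Bry81]{Bry81} J.-L. Brylinski, \emph{Differential operators on the flag varieties}, Ast\'erisque 87--88 (1981).
\bibitem[BK93]{BK93} C. Bushnell, P. Kutzko, \emph{The admissible dual of $GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, 1993.
\bibitem[Car94]{Car94} J. Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. 56 (1994).
\bibitem[Dhi19]{Dhi19} G. Dhillon, \emph{Bernstein--Gelfand--Gelfand resolutions and the constructible $t$-structure}, arXiv:1910.07066.
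\bibitem[Dro26]{Dro26} J. Droschl, \emph{Higher theta lifts via BGG resolutions}, arXiv:2611.07090.
\bibitem[Hum08]{Hum08} J. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\caO$}, Amer. Math. Soc., 2008.
\bibitem[Irv90]{Irv90} R. Irving, \emph{Singular blocks of the category $\caO$}, Math. Z. 204 (1990).
\bibitem[JS83]{JS83} H. Jacquet, J. Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. 109 (1983).
\bibitem[KL79]{KL79} D. Kazhdan, G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).
\bibitem[Kem78]{Kem78} G. Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. 29 (1978).
\bibitem[LM14]{LM14} E. Lapid, A. M\'inguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. 136 (2014).
\bibitem[LM18]{LM18} E. Lapid, A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018).
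\bibitem[Lus89]{Lus89} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).
\bibitem[MM20]{MM20} V. Mazorchuk, R. Mr\dj en, \emph{BGG complexes in singular blocks of category $\caO$}, J. Pure Appl. Algebra 224 (2020); arXiv:1907.04121.
\bibitem[Per24]{Per24} M. Perlman, \emph{Local cohomology with support in Schubert varieties}, arXiv:2405.02142.
\bibitem[Ren26]{Ren26} D. Renard, \emph{Resolution of ladder representations}, arXiv:2611.21150.
\bibitem[Soe89]{Soe89} W. Soergel, \emph{$\frn$-cohomology of simple highest weight modules on walls and purity}, Invent. Math. 98 (1989).
\bibitem[Suz98]{Suz98} T. Suzuki, \emph{Rogawski's conjecture on the Jantzen filtration for the degenerate affine Hecke algebra of type $A$}, Represent. Theory 2 (1998).
\bibitem[Tad86]{Tad86} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
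\bibitem[Tad95]{Tad95} M. Tadi\'c, \emph{On characters of irreducible unitary representations of general linear groups}, Abh. Math. Sem. Univ. Hamburg 65 (1995).
\bibitem[Zel80]{Zel80} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).
\bibitem[Zel81]{Zel81} A. Zelevinsky, \emph{The $p$-adic analogue of the Kazhdan--Lusztig conjecture}, Funct. Anal. Appl. 15 (1981).
\end{thebibliography}
\end{document}
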